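# Decay of coherent revivals in the one-dimensional Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a Fermi sea is quenched to a Hubbard Hamiltonian without tunneling, its momentum distribution revives with period $2\pi/U$. Numerics on short chains show that a residual tunneling $t_f$ shifts and lowers the first revival. Here we treat the infinite chain analytically. At strong coupling the oscillations acquire an envelope that depends on the time $\tau$ through $t_f\tau$. We prove, at every filling, that this envelope decays at least as fast as $(t_f\tau)^{-3/2+\epsilon}$ in each Fourier component of the momentum distribution, for any $\epsilon>0$. Weak tunneling therefore removes the revivals completely. At half filling we also obtain the leading shift and damping of each revival in closed form.

***Introduction.*** Fermionic atoms in optical lattices realize the Hubbard model with parameters that can be changed almost instantaneously. If the lattice is suddenly made deep, the on-site interaction produces collapses and revivals of the momentum distribution. These have been observed with bosons [1] and with a Fermi sea immersed in bosons [2].

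Iyer, Mondaini, Will, and Rigol [3] solved this quench for the spin-1/2 Fermi sea when the final tunneling vanishes. For small nonzero tunneling they diagonalized chains of up to 12 sites and fitted two constants, which describe the shift and the damping of the first revival. Eckstein, Kollar, and Werner [4] had shown that the strong-coupling envelope is generated by the part of the hopping that conserves the number of doubly occupied sites (doublons). On the Bethe lattice, Yao [5] recently followed this envelope variationally to longer times and computed the frequency to second order. On the chain, the quench has been studied with truncated equations of motion [6], and simulations with spin imbalance have been fitted by power laws or exponentials, depending on the density [7].

Exact long-time results concern other settings, such as $1/r$ hopping [8] or infinite repulsion with special doublon-free initial states [9]. The doublon-conserving hopping maps onto free spinless fermions [10]. However, the Fermi sea entangles these fermions with the remaining degrees of freedom, and the oscillating observables become nonlocal. Relaxation theorems for free fermions [11] thus do not apply. To our knowledge, it had not been proved that the revivals decay at all.

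We first prove that they do, with an explicit power law. We then calculate the two constants of Ref. [3] exactly. Complete derivations are in the Supplementary material.

***Analytical Results.*** The final Hamiltonian is ($\hbar=1$)

$$H=t_fK+UN_d,\qquad K=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm H.c.}),\qquad N_d=\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The initial state $\psi$ is the Fermi sea of the infinite chain, with filling $0<\nu<1$ per spin. Brackets denote expectations in $\psi$, and

$$P_r=\langle c^\dagger_{0\uparrow}c_{r\uparrow}\rangle=\frac{\sin\pi\nu r}{\pi r}.$$

The correlations $G_r(\tau)=\langle e^{iH\tau}c^\dagger_{0\uparrow}c_{r\uparrow}e^{-iH\tau}\rangle$ are the Fourier components of the momentum distribution $n_k(\tau)$.

Set $\lambda=t_f/U\in(0,1]$ and $s=t_f\tau$. Write $K=K_0+K_++K_-$, where the three terms change $N_d$ by $0,+1,-1$. For $r\geq1$, the part of $c^\dagger_{0\uparrow}c_{r\uparrow}$ that creates a doublon is $B_r=c^\dagger_{0\uparrow}n_{0\downarrow}c_{r\uparrow}(1-n_{r\downarrow})$. Define

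$$a_r(s)=\langle e^{isK_0}B_re^{-isK_0}\rangle,\tag{2}$$

and define $b_r(s)$ in the same way from the part that conserves $N_d$. Neither function depends on $U$. A standard strong-coupling transformation [4,12] gives

$$G_r(\tau)=b_r(s)+2\,{\rm Re}\left[e^{iU\tau}a_r(s)\right]+O\big(\lambda(1+s)^2\big).\tag{3}$$

Thus $a_r$ is the envelope of the revivals. Its initial value, $a_r(0)=P_r[\nu(1-\nu)+P_r^2]$, reproduces the solution of Ref. [3]. Our main result controls it at all later times.

**Theorem.** *For every $0<\nu<1$, $r\geq1$, and $\epsilon>0$, there is a constant $c$ such that, for all $s\ge0$,*

$$|a_r(s)|\leq c\,(1+s)^{-3/2+\epsilon}.\tag{4}$$

The $n$th revival occurs at $s\simeq2\pi n\lambda$. By Eqs. (3) and (4), revivals are intact for $n\ll U/t_f$ and absent for $U/t_f\ll n\ll(U/t_f)^{3/2}$. The same bound governs the oscillation of the double occupancy, which equals $\nu^2+4\lambda[G_1(\tau)-P_1]$ by energy conservation.

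The visibility, that is, the fraction of atoms with $|k|<k_0$, is

$${\cal V}=\nu^{-1}\sum_rw_rG_r,\qquad w_r=\frac{\sin k_0r}{\pi r}.$$

Parseval's identity gives $\sum_r|G_r|^2\le1$. The same holds for $b_r$, which is the one-body correlation of $e^{-i\phi N_d}e^{-isK_0}\psi$ averaged over $\phi$. Terms with $|r|>R$ therefore contribute $O(R^{-1/2})$, uniformly in time. Consequently,

$${\cal V}(\tau)-\nu^{-1}\sum_rw_rb_r(s)\longrightarrow0\qquad\text{as } s\to\infty,\ \lambda s^2\to0.\tag{5}$$

No oscillation at frequency $U$ survives in the visibility.

The exponent has a simple interpretation. Under $K_0$, singly occupied sites move as free fermions, while the sequence of their spins and the sequence of holes and doublons stay frozen. The operator $B_r$ removes two fermions and edits both sequences. In the Fermi sea the sequences are correlated with the positions of the fermions, so any misalignment between them destroys the overlap in Eq. (2). Both removed fermions must then have started near the origin, and the net number of fermions that have crossed the origin must be small. Each of these three conditions costs a factor $s^{-1/2}$.

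***Results for the Early Revivals.*** We now take $\nu=1/2$ and $k_0=\pi/2$, as in the numerics of Ref. [3]. For fixed $n$, the $n$th maximum of the visibility has time and height

$$\tau_n=\frac{2\pi n}{U}\left[1-C\lambda^2+O(\lambda^4)\right],\qquad{\cal V}(\tau_n)=1-Dn^2\lambda^2+O(\lambda^4),\tag{6}$$

where

$$C=4+\frac{57}{\pi^2}-\frac{108}{\pi^4}\approx8.667,\qquad D=28+\frac{13\pi^2}{5}-\frac{162}{\pi^2}\approx37.25.\tag{7}$$

The ten-site fits of Ref. [3] gave $C=8.7\pm0.1$ and $D=38.46\pm0.04$. With Eq. (7), the determination of $U$ from the revival time proposed there needs no fitted input, and its relative error is $O(\lambda^4)$.

***Summary.*** Weak residual tunneling completely damps the revivals of a spin-balanced Fermi sea in the infinite Hubbard chain. The envelope obeys Eq. (4), and the early revivals at half filling obey Eqs. (6) and (7). Equation (4) is an upper bound, and we have not proved a matching lower bound. For the visibility with a sharp momentum window we have proved decay but no rate. At finite $U$, the envelope description is controlled for $t_f\tau\ll\sqrt{U/t_f}$.

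## Supplementary material

Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\nu$, $r$, $\epsilon$, and fixed integers, but not on $s$ or the system size. The symbol $O(s^{-\infty})$ means smaller than every power of $1/s$.

We use the Lieb-Robinson bound [13] in the following form. Under a bounded, finite-range, even interaction, a local operator evolved for a time $s$ has exponentially decaying tails outside an interval of length $O(1+s)$.

### A. Derivation of Eq. (3)

Let $K_1=K_++K_-$ and $J=K_+-K_-=[N_d,K]$, so that $[J,N_d]=-K_1$. Differentiating $e^{u\lambda J}(UN_d+t_fK_0+ut_fK_1)e^{-u\lambda J}$ with respect to $u$ gives

$$e^{\lambda J}He^{-\lambda J}=UN_d+t_fK_0+t_f\lambda R,\qquad R=\int_0^1du\,e^{u\lambda J}[J,K_0+uK_1]e^{-u\lambda J}.$$

Here $R$ is a sum of bounded, exponentially localized terms. The on-site operator $N_d$ commutes with $K_0$. Hence a local operator evolved with $UN_d+t_fK_0$ has commutators of norm $O(1+s)$ with both $J$ and $R$.

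By Duhamel's formula, dropping $R$ costs $O(\lambda s(1+s))$. Dropping the conjugations by $e^{\lambda J}$ costs $O(\lambda(1+s))$. The three parts of $c^\dagger_{0\uparrow}c_{r\uparrow}$ then acquire the phases $1$ and $e^{\pm iU\tau}$. By reflection symmetry, the part that lowers $N_d$ has envelope $a_r^*$. This proves Eq. (3).

### B. Free fermions and frozen words

For large $s$, restrict $K_0$ to the sites $[-L,L]$ with $L=\lceil s^2\rceil$. This changes $a_r$ by $O(s^{-\infty})$. With the same accuracy we may use infinite-chain one-particle propagators below. We regard $\psi$ as a purification of the state on these sites.

Call a site a *single* if it holds exactly one fermion. A configuration consists of three pieces of data:

- the *pattern* $\rho_x\in\{0,1\}$ of singles;
- the *spin word*, which lists their spins from left to right;
- the *η word*, which lists the holes and doublons from left to right.

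The *label* of a site is the position of its letter in the corresponding word.

Use site-ordered basis states, with a doublon at $x$ created by $(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$. Then $K_0$ exchanges a single with a neighboring hole or doublon, always with amplitude $-1$ [10]. Embed the Hilbert space in ${\cal F}\otimes{\cal W}$, where ${\cal F}$ is the Fock space of spinless fermions with $f_x^\dagger f_x=\rho_x$, and ${\cal W}$ has the pairs of words as an orthonormal basis. Then

$$K_0=-\sum_x(f_x^\dagger f_{x+1}+{\rm H.c.})\otimes1.$$

A number-conserving polynomial in the $f$'s on an interval only rearranges letters inside that interval. It is therefore an even local operator of the Hubbard chain, and this identification respects translations.

Let ${\cal N}=\sum_{x<0}\rho_x$. Suppose that ${\cal N}=N$ and that $m$ singles lie strictly between $0$ and $r$. Then $B_r$ acts as $\pm f_0f_r\otimes X_{N,m}$, with a sign depending only on $m$. The partial isometry $X_{N,m}$ does two things:

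- It deletes $\downarrow$ and $\uparrow$ from places $N+1$ and $N+m+2$ of the spin word, and gives zero if other letters are there.
- It inserts a doublon and a hole, which become letters $L-N+1$ and $L-N+r-m+1$ of the η word.

Let $O_m$ be $\pm f_0f_r$ times the projector onto $m$ intermediate singles. We impose ${\cal N}=N$ with a counting angle, as is customary for impenetrable fermions [14]:

$$a_r(s)=\sum_{m=0}^{r-1}\sum_{N=0}^{L}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}e^{-i\theta N}F_N(\theta)+O(s^{-\infty}),\qquad F_N(\theta)=\langle O_m(s)E\otimes X_{N,m}\rangle.\tag{S1}$$

Here $E=e^{i\theta{\cal N}(s)}$, the argument $s$ denotes evolution with $K_0$, and the dependence of $F_N$ on $m$ is implicit. The operator ${\cal N}(s)$ is the second quantization of $\Pi_s=e^{ish}\Pi e^{-ish}$, where $\Pi$ projects onto $x<0$ and $h$ has dispersion $-2\cos k$.

### C. Three properties of the Fermi sea

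**Lemma 1.** *Let $A$ be an even operator on $\ell$ consecutive sites, with $\|A\|\le1$. Let $Z$ be the average of $n\geq\ell$ consecutive translates of $A-\langle A\rangle$. Then $\|Z^k\psi\|\lesssim(\ell/\sqrt n)^k$ for each fixed $k$.*

*Proof.* Let $d_i$ be the particle and hole modes that annihilate $\psi$. Since $\sum_id_i^\dagger d_i\geq1-|\psi\rangle\langle\psi|$, any even local operator $Y$ satisfies

$$\|Y\psi\|^2-|\langle Y\rangle|^2\le\sum_i\|[d_i,Y]\psi\|^2\le\sum_{x,\sigma}\left(\|[c_{x\sigma},Y]\psi\|^2+\|[c^\dagger_{x\sigma},Y]\psi\|^2\right).$$

The second step completes the particle modes, and separately the hole modes, to an orthonormal basis. Such complete sums are basis independent.

Take $Y=Z^k$ and use $[Z^k,c]=\sum_{j\geq1}\binom kj{\rm ad}_Z^j(c)Z^{k-j}$, where ${\rm ad}_Z=[Z,\cdot\,]$. Locality gives $\|{\rm ad}_Z^jc_{x\sigma}\|\lesssim(\ell/n)^j$, and only $O(n)$ sites contribute. Hence

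$$\|Z^k\psi\|\lesssim|\langle Z^k\rangle|+\sum_{j=1}^k(\ell/\sqrt n)^j\|Z^{k-j}\psi\|.$$

As $\langle Z\rangle=0$, this proves the case $k=1$ for both $Z$ and $Z^\dagger$. The bound $|\langle Z^k\rangle|\le\|Z^\dagger\psi\|\|Z^{k-1}\psi\|$ completes the induction. ∎

The occupations in the Fermi sea form a stationary ergodic process, with independent spin species. A *spin slip* $S_p$ keeps the pattern and gives each single the spin of the $p$th next single. An *η slip* is defined in the same way for the other word.

**Lemma 2.** *For $p\neq0$, the joint law of the pattern and the spin word is not invariant under $S_p$. The same holds for the pattern and the η word.*

*Proof.* Assume invariance, with $p>0$ without loss of generality. In this proof, count labels so that the first letter of the chosen word at $x\geq0$ has label 0. Let $\varphi_a$ be a fixed function of letters $a$ and $a+1$. Write $\alpha_x=2n_{x\uparrow}-1$, $\beta_x=2n_{x\downarrow}-1$, and $\chi_x=\alpha_x\beta_x=1-2\rho_x$.

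*Step 1: the mean of $\varphi_0$, conditioned on the pattern, is a constant.* By Birkhoff's theorem for $S_p$, the limits

$$\Phi_\theta=\lim_{n\to\infty}\frac1n\sum_{a=0}^{n-1}e^{i\theta a}\varphi_a,\qquad\theta=\frac{2\pi j}{p},\quad j=0,\dots,p-1,$$

exist almost surely. Their sum is the limiting average of $\varphi_0,\varphi_p,\varphi_{2p},\ldots$, which by invariance has the same conditional mean as $\varphi_0$.

Let $\Phi_\theta^{(y)}$ be the translate of $\Phi_\theta$ by $y$ sites. Then $\Phi_\theta^{(y)}=e^{-i\theta N_y}\Phi_\theta$, with $N_y=\rho_0+\dots+\rho_{y-1}$. In particular $\Phi_0$ is constant, by ergodicity. For $\theta\ne0$ we have

$$\langle|\Phi_\theta|^2\rangle=\langle\Phi_\theta^*\,e^{i\theta N_y}\,\Phi_\theta^{(y)}\rangle.$$

We show that the right side tends to zero as $y\to\infty$. By $L^2$ approximation, we may replace $\Phi_\theta$ there by a function of the sites $[-R,R]$. Fix all $\beta_x$, and expand this function in products of the $\alpha_x$.

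Each of the finitely many resulting terms is a bounded coefficient times $\langle\prod_xz_x^{n_{x\uparrow}}\rangle$. Here $|z_x|=1$, $z_x=e^{\pm i\theta}$ for $R<x<y-R$, and $z_x=1$ outside $[-R,y+R]$. With $P$ the Fermi projector,

$$\Big|\Big\langle\prod_xz_x^{n_{x\uparrow}}\Big\rangle\Big|^2=\det[1-Pz^\dagger(1-P)zP]\le\exp\Big(-\frac12\sum_{x,x'}|z_x-z_{x'}|^2P_{x-x'}^2\Big).$$

This tends to zero uniformly in $\beta$, because $\sum_{x>0}xP_x^2=\infty$. Hence $\Phi_\theta=0$ for $\theta\neq0$, which proves Step 1.

*Step 2: Wick's theorem contradicts Step 1.* Put $\mu=\langle\alpha_0\rangle=2\nu-1$. We need

$$\gamma_y=\langle\alpha_0\alpha_y\rangle=\mu^2-4P_y^2,$$

$$T_y=\langle\alpha_0\alpha_1\alpha_y\rangle=\mu^3-4\mu(P_1^2+P_{y-1}^2+P_y^2)+16P_1P_{y-1}P_y.$$

For the spin word, let $\varphi_0$ be the product of two consecutive spins $\pm1$. Then $\rho_0\rho_1\varphi_0=(\alpha_0-\beta_0)(\alpha_1-\beta_1)/4$. For $y\geq2$,

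$$\langle\rho_0\rho_1\varphi_0\rangle=-2P_1^2,\qquad\langle\rho_0\rho_1\varphi_0\chi_y\rangle=-2(\mu P_1-2P_{y-1}P_y)^2,$$

$$4\langle\rho_0\rho_1\rangle=1-2\mu^2+\gamma_1^2,\qquad4\langle\rho_0\rho_1\chi_y\rangle=\mu^2-\gamma_{y-1}^2-\gamma_y^2+T_y^2.$$

Step 1 would require

$$(1-2\mu^2+\gamma_1^2)(\mu-2P_{y-1}P_y/P_1)^2=\mu^2-\gamma_{y-1}^2-\gamma_y^2+T_y^2.$$

If $\mu=0$, the case $y=2$ reads $0=-16P_1^4$, which is false. If $\mu\ne0$, let $y\to\infty$ along a sequence with $\sin\pi\nu y\to0$. The right side minus the left side is then $8\mu^2(1-\gamma_1)P_1^2y^{-2}+o(y^{-2})$, which is nonzero for large $y$.

For the η word at $\mu=0$, the symmetry $\beta\to-\beta$ exchanges the two words and reduces the claim to the spin case. For $\mu\neq0$, let $\varphi_0$ be $+1$ for a doublon and $-1$ for a hole. Step 1 would require

$$\frac{\langle(\alpha_0+\beta_0)\chi_1\rangle}{\langle\alpha_0+\beta_0\rangle}=\frac{\langle(1+\chi_0)\chi_1\rangle}{\langle1+\chi_0\rangle},\qquad\text{that is,}\qquad\gamma_1=\frac{\mu^2+\gamma_1^2}{1+\mu^2}.$$

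This means $(\gamma_1-1)(\gamma_1-\mu^2)=0$, which is false because $P_1\neq0$. ∎

**Typical configurations.** Lemma 2 allows slips to be detected locally. For each word and each $p\neq0$, choose a local event, involving only that word and the pattern, whose probability changes under $S_p$. Intersect it with the event that a large fixed neighborhood contains at least $|p|$ further letters of that word on each side. The resulting indicator $W$ and its slipped version $W\circ S_p$ are both local, and their means differ.

Call a configuration *$M$-typical* on an interval if the following holds for both words and all $1\le|p|\le M$: the averages of $W$ and $W\circ S_p$ over the translates inside the interval deviate from their respective means by less than one third of the difference between those means. Two facts follow.

- **(T1)** A configuration fails to be $M$-typical on an interval of length $n$ with probability $O(n^{-\infty})$. This follows from Lemma 1 and Markov's inequality.
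- **(T2)** Two configurations that are $M$-typical on an interval and share their pattern there cannot be related on it by a slip of either word with $1\le|p|\le M$. Otherwise the average of $W$ in one would equal the average of $W\circ S_p$ in the other.

A typical interval contains letters of both words, since otherwise both averages would vanish for one word.

**Lemma 3.** *There are a velocity $v$ and normalized wave packets $g_1,\dots,g_4$, smooth in momentum, with the following properties. On the momentum support of each $g_i$, the velocity $2\sin k$ lies strictly on one side of $v$. An odd number of the packets lie below $v$. Finally, $\langle f^\dagger(g_1)f^\dagger(g_2)f(g_3)f(g_4)\rangle\neq0$.*

*Proof.* Let $\Gamma(x_1,\dots,x_4)$ be $\langle f^\dagger_{x_1}f^\dagger_{x_2}f_{x_3}f_{x_4}\rangle$ minus its two Wick terms.

First, $\Gamma\not\equiv0$. The covariance of $\rho_0$ and $\rho_1$ is $(\gamma_1^2-\mu^4)/4$. The expectation of one bond of $K_0$ gives ${\rm Re}\langle f_0^\dagger f_1\rangle=P_1(1+\gamma_1)$. Therefore

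$$\Gamma(0,1,1,0)\geq\tfrac14(\gamma_1^2-\mu^4)+P_1^2(1+\gamma_1)^2=P_1^2(1+\gamma_1^2-4P_1^2)>0.$$

Second, $\Gamma\to0$ as the diameter of $\{x_i\}$ diverges. Pass to a subsequence on which the order of the points is fixed and each gap is constant or divergent.

Suppose that the numbers of creation and annihilation operators to the left of some divergent gap differ. The operator then slips the spin word along that gap, so its expectation tends to zero by (T1) and (T2). Each Wick term has a factor that spans the gap, and tends to zero for the same reason. If there is no such gap, two fixed neutral pairs are separating. The expectation then factorizes, by clustering of the Fermi sea, and cancels one Wick term, while the other tends to zero.

Now suppose that the lemma is false. If $\sin k_1$ differs from the other three $\sin k_j$, then a threshold just above or just below $2\sin k_1$ has an odd number of velocities beneath it. The Fourier transform of the four-point function, a distribution on the torus, therefore vanishes near every such point. So do the transforms of the Wick terms. Thus $\hat\Gamma$ is supported on the zeros of

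$$\prod_{j=2}^4\big(1-e^{i(k_1-k_j)}\big)\big(1+e^{i(k_1+k_j)}\big).$$

Since $\hat\Gamma$ has finite order, some power of this polynomial annihilates it. In real space, each factor is the identity plus or minus a shift of two of the four coordinates. Iterating such a shift sends the diameter to infinity. Each factor therefore acts injectively on the space of sequences that vanish at infinite diameter. Hence $\Gamma\equiv0$, a contradiction. ∎

### D. Proof of the Theorem

Fix $0<\epsilon\le1/12$, take $s$ large, and set

$$\ell=\lceil s^\epsilon\rceil,\qquad\theta_0=\ell^2/\sqrt s,\qquad\zeta=\ell^3/\sqrt s.$$

We use two standard bounds on the Bessel propagator $u_s(x)=\langle x|e^{ish}|0\rangle$. They are $\sum_x|u_s(x)|\lesssim\sqrt s$, and $|u_s(x)|\lesssim s^{-1/2}$ for $|x|\le3s/2$.

**Angles $|\theta|\geq\theta_0$ are negligible.** Let $A$ be the quartic operator of Lemma 3, with its packets truncated to $[-\ell,\ell]$. The truncation error is $O(s^{-\infty})$, so $\kappa=\langle A\rangle$ stays bounded away from zero. Choose $v_0>0$ so that all packet velocities differ from $v$ by at least $2v_0$. Let $\bar A$ be the average of the translates of $A$ to the sites $y$ with $|y+vs|\le v_0s$, and let $Z=\bar A-\kappa$.

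By nonstationary phase, a packet starting at such a site lies to the left of the origin at time $s$ if it is slower than $v$, and to the right otherwise. It is thus an eigenvector of $\Pi_s$, with eigenvalue 1 or 0, up to $O(s^{-\infty})$. An odd number of the packets are slow. After replacing $A$ by $A^\dagger$ if necessary, we obtain

$$E\bar A=e^{i\theta}\bar AE+O(s^{-\infty}).$$

For any operator $Y$ on ${\cal F}$ of bounded norm, it follows that

$$\kappa(1-e^{-i\theta})YE=[Z,Y]E-ZYE+e^{-i\theta}YEZ+O(s^{-\infty}).\tag{S2}$$

Apply this identity $p$ times, starting from $Y=O_m(s)$. Up to phases, the result is a sum of terms $Z^i\,{\rm ad}_Z^j(O_m(s))\,E\,Z^k$ with $i+j+k=p$.

Locality gives $\|{\rm ad}_Z^jf_x\|\lesssim(\ell/s)^j$. For $j\geq1$ we therefore have $\|{\rm ad}_Z^jf_x(s)\|\lesssim\sqrt s\,(\ell/s)^j\le(\ell/\sqrt s)^j$. The Leibniz rule extends the last bound to $O_m(s)$.

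The operator $Z$ acts only on ${\cal F}$, so it commutes with $X_{N,m}$. Its outer powers thus act directly on $\psi$, where Lemma 1 bounds them. For $|\theta|\geq\theta_0$ this gives

$$|F_N(\theta)|\lesssim\Big(\frac{\ell}{|\theta|\sqrt s}\Big)^p+O(s^{-\infty})\lesssim\ell^{-p},\tag{S3}$$

uniformly in $N$. Since $p$ is arbitrary, these angles contribute $O(s^{-\infty})$ to Eq. (S1).

**Expansion for $|\theta|\le\theta_0$.** Let $I=[-\ell,\ell]$, and let $1_-$ and $1_+$ project onto the sites to its left and right. Write

$$\Pi_s=1_-\Pi_s1_-+1_+\Pi_s1_++V.$$

We claim that the trace norm satisfies $\|V\|_1\lesssim\ell$. The blocks that involve $I$ have rank $O(\ell)$ and norm at most 1. It remains to bound $1_-\Pi_s1_+$.

Let $\hat x$ be the position operator and $\hat v=i[h,\hat x]$, which commutes with $h$. Then $[\hat x,\Pi_s]=-s\,e^{ish}[\hat v,\Pi]e^{-ish}$, and $[\hat v,\Pi]$ connects only the sites $-1$ and $0$. This gives the discrete Bessel kernel [15]. Up to phases, $\Pi_s(x,y)$ is a sum of two terms $s\,u(x)u'(y)^*/(y-x)$, where $u$ and $u'$ are each $u_s(\cdot)$ or $u_s(\cdot+1)$.

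For $x<0<y$, insert $1/(y-x)=\int_0^\infty e^{-t|x|}e^{-ty}dt$, which expresses the block as an integral of rank-one operators. Splitting the sum at $|x|=s$ shows that $\sum_{x\ne0}|u(x)|^2e^{-2t|x|}\lesssim\min\{1,e^{-t}/(ts)\}$. Hence

$$\|1_-\Pi_s1_+\|_1\lesssim s\int_0^\infty\min\{1,e^{-t}/(ts)\}\,dt\lesssim\log s,$$

which proves the claim.

Expand $E$ in a Dyson series in $V$. Each order moves at most one fermion and costs a factor $|\theta|\|V\|_1\lesssim\zeta$ in norm. The unperturbed evolution leaves $I$ untouched and conserves the fermion number on each side of it. The remainder after order 15 is $O(\zeta^{16})=O(s^{-4})$.

Next, split each $f_x(s)$ and $f_x^\dagger(s)$ in $O_m(s)$ into its parts inside and outside $I$. An inside part has norm $\lesssim\sqrt{\ell/s}\le\zeta$. Call the inside parts and the factors of $V$ *small*. Collect the terms with at most one small factor in $Y_1$, and the others in $Y_2$. Then

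$$O_m(s)E=Y_1+Y_2+O(s^{-4}),\qquad\|Y_1\|\lesssim1,\qquad\|Y_2\|\lesssim\zeta^2.\tag{S4}$$

For some $M$ depending only on $r$, these operators have two properties.

- **(a)** Both change the pattern at no more than $M$ sites of $I$. Both change the number of singles to the left of any site of $I$ by at most $M$.
- **(b)** $Y_1$ changes the number of singles in any subinterval of $I$ by at most one.

**Alignment of the words.** Consider a nonzero matrix element of $Y_i\otimes X_{N,m}$ between two configurations. Mark the following sites of $I$:

- those at which the two patterns differ;
- singles whose label in the ket is within $M+r+1$ of $N$;
- holes and doublons whose label in the ket is within $M+r+1$ of $L-N$.

The number of marks is bounded in terms of $r$. Each of $[-\ell,-1]$ and $[1,\ell]$ therefore contains an unmarked interval of length $\ell'=\lfloor c'\ell\rfloor$, where $c'>0$ depends only on $r$.

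By (T1), we may project $\psi$ onto the configurations that are $(M+2)$-typical on every subinterval of $I$ of length $\ell'$. The error is $O(s^{-\infty})$. From now on, both configurations have this property.

On an unmarked interval, the spin labels of the bra exceed those of the ket by a constant $\delta$, with $|\delta|\le M$. The η labels exceed them by $-\delta$. The letters of each word in the interval lie either all before or all after the places edited by $X_{N,m}$. The two configurations are therefore related there by the following slips:

| | Before the edit | After the edit |
|---|---|---|
| Spin word | $\delta$ | $\delta+2$ |
| η word | $-\delta$ | $-\delta-2$ |

By (T2), both slips vanish. Either the interval precedes both edits and $\delta=0$, or it follows both edits and $\delta=-2$.

If the interval ends at site $x$, its last spin label and its last η label add up to $L+x+1$. In the first case this sum is less than $N+(L-N)=L$, and in the second it is greater than $L$. The left interval must therefore be in the first case, and the right interval in the second.

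This has two consequences. First, the number of singles between the two intervals drops by two, so $Y_1$ does not contribute, by (b). Second, $N$ lies between the spin labels of the two intervals, so $|{\cal N}-N|\le2\ell$ in both configurations. Inserting the projector onto this condition on both sides of $Y_2\otimes X_{N,m}$ gives

$$\sum_N|F_N(\theta)|\lesssim\zeta^2\sum_N{\rm Prob}(|{\cal N}-N|\le2\ell)+Ls^{-4}\lesssim\zeta^2\ell.\tag{S5}$$

Equations (S1), (S3), and (S5) yield

$$|a_r(s)|\lesssim\theta_0\zeta^2\ell=\ell^9s^{-3/2}.$$

Since $\epsilon$ can be arbitrarily small and $|a_r|\le1$ at all times, Eq. (4) follows. ∎

### E. Derivation of Eqs. (6) and (7)

Here $\nu=1/2$, and we work on a ring of $L\equiv2\pmod4$ sites before taking $L\to\infty$. On the ring, $1-{\cal V}$ is the expectation of $N_{\rm ph}/L$, where $N_{\rm ph}$ counts the particle-hole pairs of both spins. We write $g=1/\pi$ and $\tilde n=n-1/2$, and we let $(A;B)$ denote the limit of $(\langle AB\rangle-\langle A\rangle\langle B\rangle)/L$.

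**Smoothness and symmetry.** At bounded $U\tau$, any derivative of $c_{r\uparrow}(\tau)$ with respect to $\lambda$ and $U\tau$ is an odd operator $A_r$, exponentially localized near $r$. Hence

$$\Big\|\sum_rw_rA_r\Big\|^2\le\sum_{r,r'}|w_rw_{r'}|\,\|\{A_r,A_{r'}^\dagger\}\|\lesssim\sum_rw_r^2.$$

All derivatives of ${\cal V}$ are thus bounded uniformly in $L$, and Taylor expansion commutes with the thermodynamic limit.

The map $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ preserves $K$ and $\psi$, and reverses $U$ up to a conserved term that does not affect $n_k$. Complex conjugation is equivalent to reversing both $U$ and $t_f$. Therefore ${\cal V}$ is even in $\lambda$.

**Expansion near a revival.** The standard expansion [12] is

$$e^SHe^{-S}/U=N_d+\lambda K_0+\lambda^2[K_+,K_-]+O(\lambda^3),\qquad S=\lambda J+O(\lambda^2),$$

where the right side commutes with $N_d$. Put $U\tau=2\pi n+\phi$ and use $e^{2\pi iN_d}=1$. Then $e^{-iH\tau}=e^{-i\Omega}$, with

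$$\Omega=\phi(N_d+\lambda K)+2\pi n(\lambda K_0+\lambda^2Y)+O(\lambda^3),$$

$$Y=[K_+,K_-]+[K_0,J]=\tfrac32[J,K_1]+[K,J].$$

Since $N_{\rm ph}\psi=0$ and all matrices are real, $1-{\cal V}=\langle\Omega N_{\rm ph}\Omega\rangle/L$ up to fourth order in $(\phi,\lambda)$. The vector $K\psi$ is proportional to $\psi$. The vector $(N_d-\langle N_d\rangle)\psi$ contains exactly two pairs, and $(N_d;N_d)=\sum_rP_r^4=1/12$. Using evenness in $\lambda$, we find

$$1-{\cal V}=\frac{\phi^2}6+8\pi n\phi\lambda^2(N_d;Y)+(2\pi n\lambda)^2\,\Xi+O(\phi^4+\lambda^4),$$

where $\Xi=\lim\langle K_0N_{\rm ph}K_0\rangle/L$. By the implicit function theorem, the maximum of ${\cal V}$ lies at a smooth even function $\phi(\lambda)$. This gives Eq. (6), with

$$C=12(N_d;Y),\qquad D=4\pi^2\,\Xi.\tag{S6}$$

**The constant $D$.** For one species, define $u_{xy}=c_x^\dagger c_y+{\rm H.c.}$ and $q_{xy}=\tilde n_x\tilde n_y$. Summing over bonds,

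$$K_0=K/2-2\sum(u^\uparrow q^\downarrow+q^\uparrow u^\downarrow).$$

Normal ordering with respect to $\psi$ gives $u=2g+{:}u{:}$ and $q=-g^2-g\,{:}u{:}+{:}q{:}$ on each bond. Since $\sum{:}u{:}$ annihilates $\psi$, the part of $K_0\psi$ orthogonal to $\psi$ is

$$-2\sum\left[2g({:}q^\uparrow{:}+{:}q^\downarrow{:})-2g\,{:}u^\uparrow{:}\,{:}u^\downarrow{:}+{:}u^\uparrow{:}\,{:}q^\downarrow{:}+{:}q^\uparrow{:}\,{:}u^\downarrow{:}\right]\psi.$$

The five terms are orthogonal. The first three contain two pairs, and the last two contain three.

For bonds a distance $r$ apart, Wick's theorem gives $\langle{:}u{:}\,{:}u{:}\rangle=2(-1)^r\Delta_r$ and $\langle{:}q{:}\,{:}q{:}\rangle=\Delta_r^2$, with $\Delta_r=P_r^2-P_{r-1}P_{r+1}$. Explicitly, $\Delta_0=1/4-g^2$, $\Delta_r=g^2/r^2$ for odd $r$, and $\Delta_r=g^2/(r^2-1)$ for even $r\ne0$.

The sums $\sum_{j\ge1}(4j^2-1)^{-2}=(\pi^2-8)/16$ and $\sum_{j\ge1}(4j^2-1)^{-3}=(32-3\pi^2)/64$ lead to

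$$\Sigma_2=\sum_r\Delta_r^2=\frac1{12}-\frac{3g^2}8,\qquad\Sigma_3=\sum_r(-1)^r\Delta_r^3=\frac{13}{960}-\frac{3g^2}{16}+\frac{21g^4}{32}.$$

The two-pair and three-pair parts have squared norms per site $96g^2\Sigma_2$ and $16\Sigma_3$. Therefore

$$D=4\pi^2\left(192g^2\Sigma_2+48\Sigma_3\right)=28+\frac{13\pi^2}5-\frac{162}{\pi^2}.$$

**The constant $C$.** The quantity $-(N_d;[K,J])$ is the squared norm per site of $(K-\langle K\rangle)N_d\psi$. This vector contains one pair of each spin, with opposite momenta $\pm q$. A pair of momentum $q\in(0,\pi)$ has energy $4\sin(q/2)\cos y$, with $|y|<q/2$. The energy moments with measure $dy/2\pi$ are

$$m_0=\frac q{2\pi},\qquad m_1=\frac4\pi\sin^2\frac q2,\qquad m_2=\frac4\pi(q+\sin q)\sin^2\frac q2.$$

Hence

$$-(N_d;[K,J])=\frac2\pi\int_0^\pi(m_0m_2+m_1^2)\,dq=\frac23+\frac{37g^2}2.\tag{S7}$$

For the other commutator, let $j_{xy}=c_x^\dagger c_y-{\rm H.c.}$ and $e_{xy}=n_x-n_y$. Summing over bonds,

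$$J=-\sum(j^\uparrow e^\downarrow+e^\uparrow j^\downarrow),\qquad K_1=-\sum\left[u^\uparrow(e^\downarrow)^2+(e^\uparrow)^2u^\downarrow\right].$$

A sum over translates of $A^\uparrow B^\downarrow$ contributes $A\cdot B\equiv\sum_z\langle\tilde n_zA\rangle\langle\tilde n_zB\rangle$ to $(N_d;\,\cdot\,)$. On a single bond, $[j,u]=2e$ and $[e,u]=2j$. On adjacent bonds,

$$[j_{12},u_{23}]=u_{13},\qquad[j_{12},e_{23}^2]=-2u_{12}\tilde n_3,\qquad\{j_{12},e_{23}^2\}=j_{12},$$

$$\{e_{12},u_{23}\}=2\tilde n_1u_{23},\qquad[e_{12},u_{23}]=-j_{23}.$$

Including the spin-reversed and mirror-image terms, we obtain

$$\tfrac14(N_d;[J,K_1])=e_{12}\cdot e_{12}+j_{12}\cdot j_{12}+u_{13}\cdot(e_{12}e_{23}^2)-2(u_{12}\tilde n_3)\cdot(\tilde n_1u_{23})-\tfrac12j_{12}\cdot j_{23}.\tag{S8}$$

Only the normal-ordered one-body part of each factor matters. We may therefore replace

$$e_{12}e_{23}^2\to\tfrac12(\tilde n_1-\tilde n_2+\tilde n_3)+2g^2(\tilde n_1+\tilde n_3-u_{13}),$$

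$$u_{12}\tilde n_3\to g(2\tilde n_3-u_{13}),\qquad\tilde n_1u_{23}\to g(2\tilde n_1-u_{13}).$$

The contraction $\langle\tilde n_zc_x^\dagger c_y\rangle=(-1)^{z-x}P_{z-x}P_{z-y}$ gives

$$\tilde n_1\cdot\tilde n_1=\tfrac1{12},\qquad\tilde n_1\cdot\tilde n_2=u_{13}\cdot\tilde n_2=-\tfrac{g^2}2,\qquad\tilde n_1\cdot\tilde n_3=u_{13}\cdot\tilde n_1=\tfrac{g^2}8,$$

$$u_{13}\cdot u_{13}=\tfrac{g^2}2,\qquad j_{12}\cdot j_{12}=2g^2,\qquad j_{12}\cdot j_{23}=-g^2.$$

The five terms of Eq. (S8) are then $\tfrac16+g^2$, $2g^2$, $\tfrac38g^2-\tfrac12g^4$, $-g^4$, and $\tfrac12g^2$. Thus $(N_d;[J,K_1])=\tfrac23+\tfrac{31}2g^2-6g^4$. Combining this with Eqs. (S6) and (S7),

$$C=18\left(\frac23+\frac{31g^2}2-6g^4\right)-12\left(\frac23+\frac{37g^2}2\right)=4+\frac{57}{\pi^2}-\frac{108}{\pi^4}.$$
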